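# A SHORT PROOF OF THE COMPLETE CORRECTED DIFFUSION APPROXIMATION FOR THE MAXIMUM OF A RANDOM WALK

Claude

*Autonomous unpublished manuscript*

Consider a random walk with small negative drift whose increments are strongly nonlattice and have exponential moments. Blanchet and Glynn [*Ann. Appl. Probab.* **16** (2006) 951–983] proved that the logarithm of its Cramér–Lundberg constant is an analytic function of the adjustment coefficient near zero. We give a short proof under the same hypotheses. The Wiener–Hopf identity and Cauchy's theorem express this logarithm as one integral along a line that does not depend on the drift, and the integrand is regular at zero drift. The formula also shows that the logarithm is an odd function of the adjustment coefficient, whether or not the increments are symmetric.

**1. Introduction.** Suppose that $X_1,X_2,\dots$ are independent and identically distributed, with mean $-\mu<0$ and variance $\sigma^2$, and write $S_0=0$ and $S_n=X_1+\cdots+X_n$. Our subject is the tail of

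$$M=\max\{S_n:n\ge 0\}$$

when $\mu$ is small. This tail is a ruin probability in insurance, an error probability in sequential testing, and the tail of the stationary delay in the single-server queue; see [1] and [13].

Kingman [9] obtained the diffusion approximation

$$P(M>x)\approx\exp(-2\mu x/\sigma^2),\tag{1}$$

and Siegmund [12] found its first correction, which accounts for the overshoot of the level $x$. Chang and Peres [6] computed all the corrections for Gaussian increments. Blanchet and Glynn [2] then proved that the corrections form a convergent power series for every strongly nonlattice distribution with exponential moments. This is the theorem that we reprove.

The difficulty is that the integral formulas of fluctuation theory involve the logarithm of a function with two real zeros, and these zeros pinch the path of integration as the drift vanishes. The proof in [2] starts from a formula of Woodroofe [14], regularizes it, and subtracts the zero-drift term, which is handled through exponential moments of the ladder height. The remainder is split into two ranges of integration, and each is estimated by power series.

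We instead divide out one zero and move the whole path to a fixed line on the right of both. On that line the divisor contributes nothing and can be dropped again. What remains is plainly analytic in the drift, so no regularization, subtraction or splitting is needed. It is also symmetric in the two zeros, which forces every even coefficient of the expansion to vanish. This was shown in [2] for symmetric increments, and appears to be new in general.

The tools are classical. Our formula is a variant of the contour integrals of Pollaczek [11] and Woodroofe [14]. Removing a real zero from a Wiener–Hopf factor is standard in the factorization method of Borovkov [4]; see Lotov [10] for related small-drift expansions. Boon, Janssen and van Leeuwaarden [3], following Kingman, divide by a linear factor in Pollaczek's integral and discard its logarithm by Cauchy's theorem, but they integrate between the two zeros. Janssen and van Leeuwaarden [8] use a Pollaczek integral for the analogous constant in a lattice queue. A local deformation of the path, in the same direction as ours, occurs in the proof of Proposition 1 of [2]. No result of [2] is used in our proofs.

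Section 2 states the results. Section 3 gives the one estimate that is needed, and Section 4 proves the main theorem. The coefficients are computed in Section 5. Proofs that do not appear earlier, including that of the textbook Wiener–Hopf identity, are in Section 6.

**2. The main results.** We use the exponential family of [12] and [2]. Under the reference measure $P=P_0$, let $EX_1=0$ and $\operatorname{Var}(X_1)=1$. We assume that $X_1$ has *exponential moments*, so that

$$\gamma(z)=E\exp(zX_1)$$

is analytic in a vertical strip around the imaginary axis. We also assume that $X_1$ is *strongly nonlattice*:

$$\inf_{|y|\ge\delta}|1-\gamma(iy)|>0\qquad\text{for every }\delta>0.\tag{2}$$

For small real $\theta$, let $P_\theta$ make the increments independent with common law $e^{\theta x}P(X_1\in dx)/\gamma(\theta)$. The drift under $P_\theta$ has the sign of $\theta$. By strict convexity of $\gamma$, each small $\Delta>0$ determines a unique pair $\theta_0<0<\theta_1$ with

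$$\gamma(\theta_0)=\gamma(\theta_1),\qquad \theta_1-\theta_0=\Delta .$$

Both are taken to be zero when $\Delta=0$.

Define the ladder epochs $\tau_+=\inf\{n\ge1:S_n>0\}$ and $\tau_-=\inf\{n\ge1:S_n\le0\}$, which are finite a.s. under $P$. Let $R(x)$ be the overshoot at the first passage above $x$. We take the following from renewal theory (Chapter VIII of [1] or of [13]). For small $\theta\ge0$, $\tau_+$ is finite $P_\theta$-a.s. and $0<E_\theta S_{\tau_+}<\infty$. As $x\to\infty$, $R(x)$ converges in $P_\theta$-distribution to a limit $R(\infty)$ with

$$E_\theta\exp(-bR(\infty))=\frac{1-E_\theta\exp(-bS_{\tau_+})}{b\,E_\theta S_{\tau_+}},\qquad b>0.\tag{3}$$

Put

$$\rho(\theta,b)=\log E_\theta\exp(-bR(\infty)),\qquad r(\Delta)=\rho(\theta_1,\Delta).$$

The number $e^{r(\Delta)}$ is the Cramér–Lundberg constant. Its role comes from Siegmund's estimate ([12]; see also [5]): for some $\alpha>0$, uniformly in small $\Delta>0$,

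$$P_{\theta_0}(M>x)=e^{-\Delta x}\bigl(e^{r(\Delta)}+O(e^{-\alpha x})\bigr).\tag{4}$$

Thus an expansion of $r$ supplies all the corrections to (1). We do not use (4) in the proofs.

THEOREM 1. *Let $X_1$ have exponential moments and be strongly nonlattice. Then $r$, defined for small $\Delta\ge0$, extends analytically to a disc in $\mathbb C$ centered at the origin. The extension is odd, so that on this disc*

$$r(\Delta)=\beta_1\Delta+\beta_3\Delta^3+\beta_5\Delta^5+\cdots.\tag{5}$$

REMARK. The first assertion is Theorem 1 of [2]. To see the second in a simple case, suppose that $P(X_1>x)$ is a multiple of $e^{-\nu x}$ for $x>0$. Lack of memory gives $r(\Delta)=\log(\nu-\theta_1)-\log(\nu-\theta_0)$, which changes sign when $\theta_0$ and $\theta_1$ are exchanged.

Theorem 1 rests on the next representation. All vertical lines are oriented upward.

THEOREM 2. *Under the hypotheses of Theorem 1, there is a $c>0$ such that, for $0<\theta<c$ and $b\ge0$,*

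$$\rho(\theta,b)=-\frac{b}{2\pi i}\int_{\operatorname{Re}z=c}\frac{L_\theta(z)}{(z-\theta)(z-\theta+b)}\,dz.\tag{6}$$

*Here $L_\theta(z)=\log(\gamma(z)-\gamma(\theta))$ is the branch that is continuous along the line and real at $z=c$.*

The same formula gives the cumulants $\kappa_n(\theta)$ of $R(\infty)$ under $P_\theta$. The following statement contains Proposition 1 and Theorem 4 of [2].

THEOREM 3. *Under the hypotheses of Theorem 1, there is a $\upsilon>0$ such that $\rho$ extends analytically from $[0,\upsilon)^2$ to $\{|\theta|<\upsilon,\ |b|<\upsilon\}\subset\mathbb C^2$. For $n\ge1$ and $0\le\theta<\upsilon$,*

$$\kappa_n(\theta)=\frac{n!}{2\pi i}\int_{\operatorname{Re}z=c}\frac{L_\theta(z)}{(z-\theta)^{n+1}}\,dz,\tag{7}$$

*and $\kappa_n$ extends analytically to $|\theta|<\upsilon$.*

**3. A zero-free strip.** We remove the zero of $\gamma(z)-\gamma(\theta)$ at $z=\theta$ by forming

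$$D_\theta(z)=\frac{\gamma(z)-\gamma(\theta)}{z-\theta}=\int_0^1\gamma'(\theta+t(z-\theta))\,dt.\tag{8}$$

This function is analytic wherever $\gamma$ is. The next lemma fixes the constant $c$.

LEMMA 1. *There are $c,\delta,\varepsilon>0$ such that, for $0\le\theta<c$ and $z=x+iy$ with $0<x\le c$:*

(i) $\operatorname{Re}(\gamma(\theta)-\gamma(z))\ge\varepsilon$ *if* $|y|\ge\delta$;

(ii) $D_\theta(z)\ne0$.

PROOF. Since $\gamma''(0)=1$, we can choose $\delta$ so that $\gamma$ is analytic for $|x|<2\delta$ and $\operatorname{Re}\gamma''>0$ on the square $|x|,|y|\le\delta$.

Every $w$ with $|w|\le1$ satisfies $|1-w|^2\le2\operatorname{Re}(1-w)$. So (2) gives an $\varepsilon>0$ with $\operatorname{Re}(1-\gamma(iy))\ge2\varepsilon$ for $|y|\ge\delta$. Choose $c\le\delta$ so small that

$$|\gamma(x+iy)-\gamma(iy)|\le E|e^{xX_1}-1|\le\varepsilon\qquad\text{for }0\le x\le c.$$

As $\gamma(\theta)\ge1$ by Jensen's inequality, this proves (i), and hence (ii) for $|y|\ge\delta$.

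Throughout the square,

$$\operatorname{Im}\gamma'(x+iy)=\int_0^y\operatorname{Re}\gamma''(x+it)\,dt$$

has the sign of $y$. By (8), therefore, $\operatorname{Im}D_\theta(z)\ne0$ when $0<|y|<\delta$. When $y=0$, (8) is positive because $\gamma'>0$ on $(0,c]$. $\square$

Let $0\le\theta<c$. By (ii), $D_\theta$ has an analytic logarithm on the strip $0<\operatorname{Re}z\le c$, and the function $L_\theta$ of Theorem 2 is well defined. By (i) and the boundedness of $\gamma$ on the strip, $\gamma(\theta)-\gamma(z)$ stays in a compact subset of the open right half-plane when $|y|\ge\delta$. Its modulus and argument are thus under control, and we conclude that

$$\log D_\theta(z)=O(\log|z|)\ \text{ as }|z|\to\infty\text{ in the strip},\qquad L_\theta\text{ is bounded on }\operatorname{Re}z=c.\tag{9}$$

**4. Reducing the analysis to a fixed contour.** Fix $0<\theta<c$, put $s=1/\gamma(\theta)<1$, and define

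$$\chi_\pm(z)=E\bigl[s^{\tau_\pm}\exp(zS_{\tau_\pm})\bigr].$$

The function $\chi_-$ is analytic for $\operatorname{Re}z>0$, and $|\chi_-|\le s$ there. Changing measure on each event $\{\tau_+=n\}$ gives

$$\chi_+(z)=E_\theta\exp((z-\theta)S_{\tau_+}).$$

Hence $\chi_+$ is analytic for $\operatorname{Re}z<\theta$, and $|\chi_+(z)|\le\chi_+(a)<1$ when $\operatorname{Re}z\le a<\theta$. The two functions are linked by the classical Wiener–Hopf identity, whose proof is recalled in Section 6.

LEMMA 2. *For $0<\operatorname{Re}z<\theta$, we have $1-s\gamma(z)=(1-\chi_+(z))(1-\chi_-(z))$.*

We also use Cauchy's formula in the following form. Call $f$ *admissible* on a closed vertical strip or half-plane if it is continuous there, analytic in the interior, and $O(\log|z|)$ at infinity. For real $u<a$, set

$$C_af(u)=\frac1{2\pi i}\int_{\operatorname{Re}z=a}\frac{f(z)}{(z-u)^2}\,dz.$$

Then:

(a) $C_af(u)=f'(u)$ if $f$ is admissible on $\operatorname{Re}z\le a$;

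(b) $C_af(u)=0$ if $f$ is admissible on $\operatorname{Re}z\ge a$, and in particular if $f$ is constant;

(c) $C_af(u)=C_cf(u)$ if $f$ is admissible on $a\le\operatorname{Re}z\le c$.

In each case one closes the contour by a semicircle of radius $T$, or by segments at height $\pm T$, whose contribution is $O(T^{-1}\log T)$.

PROOF OF THEOREM 2. Using principal logarithms, put

$$f_+(z)=\log(1-\chi_+(z))-\log(\theta-z),\qquad f_-(z)=\log(1-\chi_-(z)).$$

Formula (3) reads

$$\rho(\theta,\theta-u)=f_+(u)-\log E_\theta S_{\tau_+},\qquad u<\theta.\tag{10}$$

Given $u<\theta$, choose $a$ with $\max(u,0)<a<\theta$. By the bounds on $\chi_\pm$, $f_+$ is admissible on $\operatorname{Re}z\le a$ and $f_-$ is admissible on $\operatorname{Re}z\ge a$. On the line $\operatorname{Re}z=a$, Lemma 2 says that $sD_\theta=\exp(f_++f_-)$, so $\log D_\theta-f_+-f_-$ is constant there. Consequently,

$$f_+'(u)=C_a(\log D_\theta)(u)=C_c(\log D_\theta)(u)=C_cL_\theta(u).$$

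The first equality follows from (a) and (b), and the second from (c) and (9). The third follows from (b): on $\operatorname{Re}z=c$, the difference $L_\theta-\log D_\theta$ is a constant plus $\log(z-\theta)$, and this is admissible on $\operatorname{Re}z\ge c$.

Taking $u=\theta-b$ and using (10), we obtain

$$\frac{\partial}{\partial b}\rho(\theta,b)=-\frac1{2\pi i}\int_{\operatorname{Re}z=c}\frac{L_\theta(z)}{(z-\theta+b)^2}\,dz,\qquad b>0.$$

Since $\rho(\theta,0+)=0$ and $L_\theta$ is bounded, integration in $b$ gives (6). $\square$

PROOF OF THEOREM 1. By (9) with $\theta=0$, the number $d=\inf_{\operatorname{Re}z=c}|\gamma(z)-1|$ is positive. Choose $0<\upsilon\le c/4$ so that $|\gamma(\theta)-1|\le d/2$ for all complex $\theta$ with $|\theta|<\upsilon$. For $0\le\theta<\upsilon$ and $\operatorname{Re}z=c$,

$$L_\theta(z)=L_0(z)-\sum_{k=1}^\infty\frac1k\left(\frac{\gamma(\theta)-1}{\gamma(z)-1}\right)^k,\tag{11}$$

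because both sides are continuous logarithms of $\gamma(z)-\gamma(\theta)$ that are real at $z=c$. The right-hand side extends $L_\theta(z)$ to $|\theta|<\upsilon$. The extension is analytic in $\theta$, uniformly bounded, and depends on $\theta$ only through $\gamma(\theta)$. For $|\theta|,|b|<\upsilon$, both factors in the denominator of (6) have modulus at least $|z|/2$. By dominated convergence, the right-hand side of (6) is analytic in $(\theta,b)$ on this bidisc.

It remains to express $\theta_0$ and $\theta_1$ in terms of $\Delta$. The function

$$F(m,\Delta)=\frac{\gamma(m+\Delta/2)-\gamma(m-\Delta/2)}{\Delta}=\int_{-1/2}^{1/2}\gamma'(m+t\Delta)\,dt\tag{12}$$

is analytic near $(0,0)$, with $F(0,0)=0$ and $\partial_mF(0,0)=1$. By the implicit function theorem, $F=0$ has a unique small solution $m=m(\Delta)$, and it is analytic near the origin. By uniqueness, $m$ is even and is real for real $\Delta$. Hence

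$$\theta_0=m(\Delta)-\Delta/2,\qquad\theta_1=m(\Delta)+\Delta/2$$

for small $\Delta\ge0$. These formulas extend $\theta_0$ and $\theta_1$ analytically, and $\gamma(\theta_0)=\gamma(\theta_1)$ continues to hold. Now (6) gives

$$r(\Delta)=-\frac{\Delta}{2\pi i}\int_{\operatorname{Re}z=c}\frac{L_{\theta_1}(z)}{(z-\theta_0)(z-\theta_1)}\,dz\tag{13}$$

for small $\Delta>0$, and both sides vanish at $\Delta=0$. The right-hand side is analytic near the origin, so it is the required extension.

Replacing $\Delta$ by $-\Delta$ exchanges $\theta_0$ and $\theta_1$. Since $L_{\theta_0}=L_{\theta_1}$, the integral in (13) is unchanged, and $r$ is odd. $\square$

**5. The expansion for $r(\Delta)$.** For $j\ge2$ and $k\ge1$, define the absolutely convergent integrals

$$A_j=\frac1{2\pi i}\int_{\operatorname{Re}z=c}\frac{L_0(z)}{z^j}\,dz,\qquad B_{j,k}=\frac1{2\pi i}\int_{\operatorname{Re}z=c}\frac{dz}{z^j(\gamma(z)-1)^k}.$$

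Insert into (13) the series (11) and the geometric expansion

$$\frac{\Delta}{(z-\theta_0)(z-\theta_1)}=\sum_{j=1}^\infty\frac{\theta_1^j-\theta_0^j}{z^{j+1}}.$$

For small $\Delta$, both series are dominated by geometric ones, and termwise integration yields

$$r(\Delta)=-\sum_{j=1}^\infty(\theta_1^j-\theta_0^j)\left(A_{j+1}-\sum_{k=1}^\infty\frac{(\gamma(\theta_1)-1)^k}{k}\,B_{j+1,k}\right).\tag{14}$$

The term with indices $j,k$ is $O(\Delta^{j+2k})$, and the term with $A_{j+1}$ is $O(\Delta^j)$. So each $\beta_n$ is a finite combination of these one-dimensional integrals.

For example, let $\mu_3=EX_1^3$. From (12) we find $m(\Delta)=-\mu_3\Delta^2/24+O(\Delta^4)$, and then $\gamma(\theta_1)-1=\Delta^2/8+O(\Delta^4)$. Therefore

$$\beta_1=-A_2,\qquad\beta_3=\frac{\mu_3}{12}A_3-\frac14A_4+\frac18B_{2,1}.$$

By (7), $A_2=E_0R(\infty)$, so the first term is Siegmund's correction.

**6. Technical proofs.**

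PROOF OF LEMMA 2. This is the usual duality argument; see Chapters XII and XVIII of [7]. For $0<\operatorname{Re}z<\theta$ we have $s\gamma(\operatorname{Re}z)<1$, so the series

$$G(z)=\sum_{n=0}^\infty s^nE[\exp(zS_n);\tau_->n]$$

converges absolutely. Reversing the order of $X_1,\dots,X_n$ preserves their joint law and their sum. It turns $\{\tau_->n\}$ into $\{S_n>S_k\text{ for }0\le k<n\}$, the event that $n$ is zero or a strict ascending ladder epoch. The increments of time and height between these epochs are independent copies of $(\tau_+,S_{\tau_+})$. Hence $G=\sum_{j\ge0}\chi_+^j=1/(1-\chi_+)$.

On the other hand, $X_n$ is independent of $S_{n-1}$ and $\{\tau_-\ge n\}$ jointly, so

$$s\gamma(z)G(z)=\sum_{n=1}^\infty s^nE[\exp(zS_n);\tau_-\ge n]=G(z)-1+\chi_-(z).$$

Thus $(1-s\gamma)G=1-\chi_-$, and the lemma follows. $\square$

PROOF OF THEOREM 3. Let $\widetilde\rho$ denote the right-hand side of (6). We have shown that it is analytic for $|\theta|,|b|<\upsilon$ and equals $\rho$ for $0<\theta<\upsilon$ and $0\le b<\upsilon$. We must check the case $\theta=0$.

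Fix $u,v\in(-\upsilon,0)$. By (10), for small $\theta>0$,

$$\widetilde\rho(\theta,\theta-u)-\widetilde\rho(\theta,\theta-v)=f_+(u)-f_+(v).$$

As $\theta\searrow0$, we have $s\nearrow1$, so $\chi_+(u)\nearrow E\exp(uS_{\tau_+})<1$, and likewise at $v$. By (3), the right-hand side tends to $\rho(0,-u)-\rho(0,-v)$. Hence $\rho(0,b)-\widetilde\rho(0,b)$ is constant on $(0,\upsilon)$, and letting $b\searrow0$ shows that the constant is zero.

Finally, $\kappa_n(\theta)=(-1)^n\partial_b^n\rho(\theta,b)|_{b=0}$, which is analytic for $|\theta|<\upsilon$. Differentiating (6) under the integral sign gives (7). $\square$

## REFERENCES

[1] ASMUSSEN, S. (2003). *Applied Probability and Queues*, 2nd ed. Springer, New York.

[2] BLANCHET, J. and GLYNN, P. (2006). Complete corrected diffusion approximations for the maximum of a random walk. *Ann. Appl. Probab.* **16** 951–983.

[3] BOON, M. A. A., JANSSEN, A. J. E. M. and VAN LEEUWAARDEN, J. S. H. (2022). Heavy-traffic single-server queues and the transform method. arXiv:2206.09844.

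[4] BOROVKOV, A. A. (1976). *Stochastic Processes in Queueing Theory*. Springer, New York.

[5] CHANG, J. (1992). On moments of the first ladder height of random walks with small drift. *Ann. Appl. Probab.* **2** 714–738.

[6] CHANG, J. and PERES, Y. (1997). Ladder heights, Gaussian random walks and the Riemann zeta function. *Ann. Probab.* **25** 787–802.

[7] FELLER, W. (1971). *An Introduction to Probability Theory and Its Applications* **2**, 2nd ed. Wiley, New York.

[8] JANSSEN, A. J. E. M. and VAN LEEUWAARDEN, J. S. H. (2015). Dominant poles and tail asymptotics in the critical Gaussian many-sources regime. arXiv:1512.05505.

[9] KINGMAN, J. F. C. (1961). The single server queue in heavy traffic. *Proc. Cambridge Philos. Soc.* **57** 902–904.

[10] LOTOV, V. I. (2008). On the asymptotics of moments for the supremum of a trajectory for random walks with small drift. *Vestn. Novosib. Gos. Univ. Ser. Mat. Mekh. Inform.* **8**(1) 51–58.

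[11] POLLACZEK, F. (1957). *Problèmes stochastiques posés par le phénomène de formation d'une queue d'attente à un guichet et par des phénomènes apparentés*. Gauthier-Villars, Paris.

[12] SIEGMUND, D. (1979). Corrected diffusion approximations in certain random walk problems. *Adv. in Appl. Probab.* **11** 701–719.

[13] SIEGMUND, D. (1985). *Sequential Analysis*. Springer, New York.

[14] WOODROOFE, M. (1979). Repeated likelihood ratio tests. *Biometrika* **66** 453–463.
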